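\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ep}{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Einstein metrics on Stiefel manifolds]{The invariant Einstein metrics on the Stiefel manifold $V_4\R^n$ for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\SO(n)$-invariant Einstein metrics on the Stiefel manifold $V_k\R^n=\SO(n)/\SO(n-k)$, without assuming additional symmetries. We prove that $V_4\R^n$ admits at least six pairwise non-homothetic invariant Einstein metrics for every $n\ge6$, and exactly six when $n$ is sufficiently large. One of them is new, and is not diagonal in the standard basis. The manifold $V_4\R^6$ admits a seventh. The classification rests on a description, valid for every $k$, of the limits of invariant Einstein metrics on $V_k\R^n$ as $n\to\infty$.
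\end{abstract}

\maketitle

\section{Introduction}

An Einstein metric is a Riemannian metric $g$ with $\Ric_g=\lambda g$ for a constant $\lambda$. We refer to \cite{Be} for background, and to \cite{WZ}, \cite{BWZ} for the variational theory on compact homogeneous spaces. This theory produces solutions, but seldom all of them. Complete lists are particularly rare when the isotropy representation has equivalent summands, because the metric cannot then be assumed diagonal.

The Stiefel manifolds $V_k\R^n=\SO(n)/\SO(n-k)$ are basic spaces of this kind. For $k=2$ and $n\ge5$ the invariant Einstein metric is unique (\cite{BH}, \cite{Ke}). For $k\ge3$ one metric is due to A.~Sagle \cite{Sa} and a second to G.~Jensen \cite{Je}; both are usually called Jensen's metrics. Later examples were found by imposing additional symmetries, a method introduced in \cite{ADN}. In this way A.~Arvanitoyeorgos, Y.~Sakane and M.~Statha \cite{ASS1} proved that $V_4\R^n$ ($n\ge6$) has at least four invariant Einstein metrics. In \cite{ASS2} they found non-Jensen metrics on $V_{2p}\R^n$ with $\U(p)$ symmetry; this applies to $V_4\R^n$ for $n\ge8$. These results are lower bounds.

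The Lie group $\SO(4)$ plays a central role below. Its left-invariant Einstein metrics were studied under symmetry assumptions in \cite{NR} and \cite{BCHL}, and were recently classified up to isometry by S.~Gu and W.~Qi \cite{GQ}. We need their result up to automorphism, and we include a short proof of that form.

In the present paper we prove that $V_4\R^n$ has at least six pairwise non-homothetic invariant Einstein metrics for all $n\ge6$ (Theorem \ref{six}). Our main result is that \emph{for sufficiently large $n$ there are no others} (Theorem \ref{main}). Five of the six are of the types found in the papers above, and the sixth is new. The upper bound comes from Theorem \ref{limit}, which for every $k$ describes the limits of invariant Einstein metrics on $V_k\R^n$ as $n\to\infty$. Some restriction on $n$ is necessary, since $V_4\R^6$ has a seventh metric (Theorem \ref{seven}). Our argument uses compactness and gives no explicit threshold, and we do not decide whether the number is six for every $n\ge7$.

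\section{Invariant metrics and the Einstein equation}

Put $m=n-k\ge2$ and $d=\dim\so(k)$. The matrices $e_{ab}=E_{ab}-E_{ba}$ are orthonormal for $Q(X,Y)=-\frac12\tr XY$, and the Killing form of $\so(n)$ is $B=-2(n-2)Q$. We identify symmetric bilinear forms with $Q$-symmetric operators. For $k\times k$ matrices we also write $\langle X,Y\rangle=\tr X^tY$ and $|X|^2=\langle X,X\rangle$.

The tangent space of $V_k\R^n$ is $\fr p=\so(k)\oplus(\R^k\otimes\R^m)$. We denote by $(A,R)$ the metric
$$A\oplus(R^{-1}\otimes I),$$
where $A$ and $R$ are positive definite operators on $\so(k)$ and $\R^k$. For $m\ge3$ these are all the invariant metrics, by Schur's lemma. For $m=2$ they are the ones that are also $\OO(2)$-invariant. We regard $A$ also as a left-invariant metric on $\SO(k)$, with Ricci tensor $\Ric_A$ and scalar curvature $S(A)$.

Define operators on $\so(k)$, and two numbers, by
$$\hat RX=RXR,\qquad KX=RXR^{-1}+R^{-1}XR-2X,$$
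$$f=\tr(A\hat R),\qquad t=\tr(A^{-1}K).$$
If $R=\diag(r_a)$, then $\hat R$ and $K$ have the eigenvalues $r_ar_b$ and $(r_a-r_b)^2/r_ar_b$ on $e_{ab}$. For an $A$-orthonormal basis $\{E_i\}$ put
$$N_i=R^{-1/2}E_iR^{1/2},\qquad \tau=\tfrac12\sum_i[N_i^t,N_i].$$

\begin{lemma}
The metric $(A,R)$ is Einstein with constant $\lambda$ if and only if it is a critical point of
\begin{equation}\label{F}
F=S(A)+m(n-2)\tr R-\tfrac m2f-\tfrac m2t+\lambda(\log\det A-m\log\det R).
\end{equation}
In that case
\begin{align}
\Ric_A&=\lambda A-\tfrac m2A\hat RA+\tfrac m2K,\label{V}\\
(n-2)R-\lambda I&=\tau+\Theta,\label{H}
\end{align}
where $\Theta$ is positive semidefinite and $\tr\Theta=f$.
\end{lemma}

\begin{proof}
In an orthonormal basis $\{X_i\}$ of $\fr p$ the scalar curvature is (\cite[7.39]{Be})
\begin{equation}\label{scal}
S=-\tfrac12\sum_iB(X_i,X_i)-\tfrac14\sum_{i,j}\|[X_i,X_j]_{\fr p}\|^2 .
\end{equation}
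The first sum, together with the brackets inside $\so(k)$, gives $S(A)+m\tr A^{-1}+m(n-2)\tr R$. The mixed brackets give $-\frac m2\sum|N_i|^2=-\frac m2(t+2\tr A^{-1})$, and the remaining ones give $-\frac m2f$. Since $dS=-\Ric$ on invariant metrics, the first claim follows.

Varying $A$ gives (\ref{V}). Along $R^{1/2}e^{sY}R^{1/2}$ we have $\dot t=2\langle\tau,Y\rangle$, and we define $\Theta$ by $\dot f=2\langle\Theta,Y\rangle$. This gives (\ref{H}). The properties of $\Theta$ hold because $f$ is increasing and homogeneous of degree two in $R$.
\end{proof}

\section{Isometries between invariant metrics}

\begin{lemma}\label{isom}
Let $n\ge6$. Two invariant metrics on $V_4\R^n$ are isometric if and only if they are conjugate under $\OO(4)\times\OO(n-4)$.
\end{lemma}

\begin{proof}
Write $\fr g=\so(n)$ and $\fr h=\so(m)$. We use Onishchik's list of the factorizations $\fr s=\fr a+\fr b$ of a compact simple Lie algebra into proper subalgebras (\cite{On}, reproduced in \cite{KS}). It shows the following.
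\begin{itemize}
\item[(a)] If $\fr s$ or $\fr a$ is isomorphic to $\fr g$, then $\fr a\cap\fr b$ is not abelian, and its semisimple part, viewed in $\so(n)$, contains no matrix of rank two.
\item[(b)] If $\fr s\cong\so(6)$, then one factor is $\so(5)$ and the other is $\su(3)$ or $\fr u(3)$. If $\fr a\cong\so(6)$, then $\fr a\cap\fr b=\su(3)$ and $\fr b$ is $\fr g_2$ or $\so(7)$.
\end{itemize}
Let $\fr s_1\oplus\dots\oplus\fr s_p$, with $\fr s_j$ simple, be the ideal generated by $\fr g$ in the algebra of Killing fields of an invariant metric. Let $\fr k$ be its isotropy algebra, with projections $\fr k_j\subset\fr s_j$ and $\fr k_{ij}\subset\fr s_i\oplus\fr s_j$. We claim that this ideal is $\fr g$. If $p=1$, this follows from (a), since $\fr s_1=\fr g+\fr k$ and $\fr g\cap\fr k=\fr h$. So let $p\ge2$.

Suppose that $\fr k_j=\fr s_j$. The simple ideal of $\fr k$ that maps onto $\fr s_j$ projects nontrivially to some other $\fr s_i$, by effectiveness. Then $\fr k_{ij}$ injects into $\fr s_i$. Comparing dimensions in $\fr s_i\oplus\fr s_j=\fr g+\fr k_{ij}$, we see that the sum is direct and that both summands are graphs of isomorphisms. This is impossible, as every automorphism of $\fr g$ fixes a nonzero vector.

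Hence the preimages $\fr a_j\subset\fr g$ of the $\fr k_j$ are proper subalgebras containing $\fr h$, and $\fr g=\fr a_i+\fr a_j$ for $i\ne j$. By (a) we have $n=6$. By (b) we have $p=2$ and, after renumbering, $\fr k_1=\so(5)$ and $\fr k_2\in\{\su(3),\fr u(3),\fr g_2,\so(7)\}$. These have no common ideal, so $\fr k=\fr k_1\oplus\fr k_2$ and $\fr h=\fr a_1\cap\fr a_2$. This contradicts (a) and proves the claim.

The complementary ideal consists of $\SO(n)$-invariant vector fields, so its dimension is at most $6$. Therefore an isometry between two invariant metrics that fixes the origin induces an automorphism of $\fr g$ preserving $\fr h$. Such an automorphism comes from $\OO(4)\times\OO(m)$. (For $n=8$ triality is excluded, because $\fr h$ has no fixed vector in the half-spin representations.) The converse is clear.
\end{proof}

\section{The Stiefel manifolds $V_k\R^n$ for large $n$}

In this section $k$ is fixed, $\ep=m^{-1/2}$, and Einstein metrics are scaled so that $\lambda=m$. We write $x\lesssim y$ if $x\le C(k)y$ for all large $m$.

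Let $\fr l\subset\so(k)$ be a semisimple subalgebra, possibly zero. Let $g$ be a scalar product on $\fr l$ with orthonormal basis $\{E_i\}$, and let $Z$ be a symmetric $k\times k$ matrix. Put $\Cas_gZ=-\sum_i[E_i,[E_i,Z]]$ and
$$\Psi(g,Z)=S(g)+\log\det g+\tfrac12|Z|^2-\tfrac14\langle\Cas_gZ,Z\rangle .$$
We call $(\fr l,g,Z)$ a \emph{limit triple} if $(g,Z)$ is a critical point of $\Psi$, that is,
\begin{equation}\label{triple}
\Ric_g(X,X)=g(X,X)+\tfrac14|[X,Z]|^2\quad(X\in\fr l),\qquad \Cas_gZ=2Z .
\end{equation}
The triple is \emph{nondegenerate} if the kernel of the Hessian of $\Psi$ is the tangent space of the orbit of the normalizer of $\fr l$ in $\SO(k)$.

A sequence of metrics $(A,R)$ with $m\to\infty$ \emph{converges} to $(\fr l,g,Z)$ if there are $A$-invariant subspaces $V\to\fr l$ such that
$$mA|_V\to g,\qquad A|_{V^\perp}\to2I,\qquad \ep^{-1}\log R\to Z,$$
and the $V^\perp$-component of the bracket on $V$ is $o(\ep)$. Here norms and complements refer to $Q$.

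\begin{theorem}\label{limit}
{\rm(i)} Every sequence of invariant Einstein metrics on $V_k\R^n$ with $n\to\infty$ has a subsequence that converges to a limit triple.

{\rm(ii)} For each nondegenerate limit triple there are invariant Einstein metrics $g_n$, defined for all large $n$, that converge to it. Any sequence of invariant Einstein metrics converging to this triple is eventually $\SO(k)$-conjugate to $g_n$.
\end{theorem}

We begin with two Bochner inequalities.

\begin{lemma}\label{boch}
For all $(A,R)$ we have
$$\tr(A^{-1}\Ric_AA^{-1}K)\le2|\tau|^2,\qquad \tr(\Ric_A\hat R)\ge-tf .$$
\end{lemma}

\begin{proof}
Consider the equivariant map $\varphi(x)=xRx^{-1}$ from $(\SO(k),A)$ to the positive definite matrices, with the nonpositively curved metric $\tr(R^{-1}dR)^2$. The pull-back metric is $2K$, so the energy density is $t$. By the first variation formula, the tension field has constant norm $2|\tau|$. The integrated Bochner formula of Eells and Sampson \cite{ES} bounds the integral of $\langle\Ric_A,2K\rangle_A$ by that of the squared norm of the tension field. This is the first inequality.

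Let $\xi_\alpha$ be the right-invariant fields of a $Q$-orthonormal basis, and let $G^{\alpha\beta}(x)$ be the matrix of $\widehat{\varphi(x)}$ in this basis. At every point,
$$\sum G^{\alpha\beta}\langle\xi_\alpha,\xi_\beta\rangle=f,\qquad\sum G^{\alpha\beta}\Ric_A(\xi_\alpha,\xi_\beta)=\tr(\Ric_A\hat R).$$
The $\xi_\alpha$ are Killing fields, so $\nabla^*\nabla\xi_\alpha=\Ric_A\xi_\alpha$. Integrating by parts, we find that $\tr(\Ric_A\hat R)$ is the mean value of
$$\sum_{i,\alpha,\beta}\Big(G^{\alpha\beta}\langle\nabla_{E_i}\xi_\alpha,\nabla_{E_i}\xi_\beta\rangle+(E_iG^{\alpha\beta})\langle\nabla_{E_i}\xi_\alpha,\xi_\beta\rangle\Big).$$
Completing the square bounds this below by $-\frac14f\sum_i\|G^{-1/2}(E_iG)G^{-1/2}\|_{\rm op}^2$. The $i$-th operator has the form $X\mapsto YX+XY$, with $Y$ symmetric and $|Y|=\|d\varphi(E_i)\|$. So the last sum is at most $2\|d\varphi\|^2=4t$.
\end{proof}

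\begin{lemma}\label{bounds}
For Einstein metrics $(A,R)$ we have $t\lesssim1$, $\|A\|\lesssim1$ and $|R-I|\lesssim\ep$.
\end{lemma}

\begin{proof}
Let $r$ be the largest eigenvalue of $R$ and $R_0$ its traceless part. Note that $\tr(\hat RK)=k|R_0|^2$. Inserting (\ref{V}) in Lemma \ref{boch} gives
\begin{equation}\label{two}
\frac{t^2}d\le\frac{4|\tau|^2}m+k|R_0|^2,\qquad \frac{f^2}d\le2\Big(1+\frac tm\Big)f+k|R_0|^2 .
\end{equation}
The trace of (\ref{H}) is $(n-2)\tr R=km+f$, so $1\lesssim r$. Hence $f\lesssim r+t/m$.

Take $R$ diagonal and put $h_{ab}=Q(A^{-1}e_{ab},e_{ab})$. Then
$$\langle\tau,R\rangle=\tfrac12\sum_{a<b}h_{ab}(r_a+r_b)\frac{(r_a-r_b)^2}{r_ar_b}\le rt .$$
Pairing (\ref{H}) with $\tau$ gives $|\tau|^2\le(n-2)rt+f|\tau|$. Using also the traceless part of (\ref{H}), we obtain
$$|\tau|^2+m^2|R_0|^2\lesssim mrt+f^2 .$$
Now (\ref{two}) yields $t^2\lesssim rt+(r^2+t^2/m^2)/m$. So $t\lesssim r$, and then $f\lesssim r$. The trace equation gives $r\lesssim1$ and $\tr R=k+O(1/m)$. Thus $t,f\lesssim1$ and $|R_0|\lesssim\ep$. Finally, the bound on $f$ bounds $A$.
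\end{proof}

The next lemma is an algebraic counterpart of the curvature estimates in \cite{BWZ} and \cite{BLS}. Consider a metric on $\so(k)$ with eigenvalues $a_1\le\dots\le a_d$ and $Q$-orthonormal eigenvectors $v_i$. Put $E_i=v_i/\sqrt{a_i}$ and $\gamma_{ijl}=Q([v_i,v_j],v_l)$. The standard formula for the Ricci curvature can be written as
\begin{equation}\label{ric}
\Ric(E_i,E_i)=\frac12\sum_{j<l}\gamma_{ijl}^2\,\frac{a_i^2-(a_j-a_l)^2}{a_ia_ja_l}.
\end{equation}

\begin{lemma}\label{str}
If $\Ric(E_i,E_i)\le\Lambda$ for all $i$, then for $i<j<l$
$$w_{ijl}:=\gamma_{ijl}^2\,\frac{(a_l-a_j)^2+a_ia_j}{a_ia_ja_l}\le C(k)\Lambda .$$
\end{lemma}

\begin{proof}
Call $p$ a gap if $p=d$ or $a_{p+1}\ge2a_p$. For a gap $p$, expand the inequality $\sum_{i\le p}a_i\Ric(E_i,E_i)\le d\Lambda a_p$ by (\ref{ric}). For $0<a\le b\le c$, the cyclic sum of $a(a^2-(b-c)^2)$ equals
$$(c-b)^2(b+c-a)+a(b-a)(c-a)+3abc .$$
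So a triple $i<j<l\le p$ contributes at least $\frac12a_lw_{ijl}$. A triple with $l>p$ contributes at least $-\frac52a_pw_{ijl}$; here we use that $a_l\le2(a_l-a_j)$ when $j\le p$. If $p$ is the first gap with $p\ge l$, then $a_l\ge2^{-d}a_p$. The claim follows by downward induction over the gaps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
(i) We pass to subsequences freely. Write $R=e^{\ep Z}$; by Lemma \ref{bounds} we may assume that $Z$ converges. We use the notation $a_i,v_i,E_i$ for the metric $mA$. Then $a_i\lesssim m$, and (\ref{V}) reads
\begin{equation}\label{V2}
\Ric(E_i,E_j)=\delta_{ij}-\frac{\sqrt{a_ia_j}}{2m}\,Q(\hat Rv_i,v_j)+\frac m2\,Q(KE_i,E_j).
\end{equation}
Since $m\sum Q(KE_i,E_i)=t$, the Ricci curvature is bounded. So the $w_{ijl}$ are bounded.

\smallskip\noindent\underline{Step 1.} \emph{The eigenvalue $a_1$ stays away from zero.}

Suppose that $a_1\to0$. We may assume that $a_i/a_1$ is bounded for $i\le q$ and tends to infinity for $i>q$. Let $W$ be the span of $v_1,\dots,v_q$. For $i<j<l$, Lemma \ref{str} gives
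$$\gamma_{ijl}^2=O(a_l)\ \text{ always},\qquad \gamma_{ijl}^2=o(a_1)\ \text{ if } j\le q<l .$$
In particular the bracket on $W$ tends to zero. By (\ref{V2}) we have $\Ric(E_1,E_1)\ge\frac12$, so $\sum_{j<l}\gamma_{1jl}^2a_1/(a_ja_l)\ge1$. The terms with $l>q$ tend to zero. Hence $a_1\lesssim\gamma_{1jl}^2$ for some $j,l\le q$, with a constant depending on the sequence.

The compression of $\ad v_1$ to $W$ is skew. So it has an eigenvalue $\sqrt{-1}\,\theta$ with $\sqrt{a_1}=O(\theta)$, and a unit eigenvector $Y\in W\otimes\mathbb C$. Then
$$[v_1,Y]=\sqrt{-1}\,\theta Y+o(\theta).$$
From $\tr(Y^{s-1}[v_1,Y])=0$ we get $\tr Y^s\to0$ for all $s\ge1$. Also $[Y,\bar Y]\to0$. So a limit of $Y$ is a nonzero matrix that is both nilpotent and normal, which is absurd.

\smallskip\noindent\underline{Step 2.} \emph{The limit Lie algebra.}

By Step 1 and Lemma \ref{str}, the structure constants $c_{ij}^l=\gamma_{ijl}\sqrt{a_l/(a_ia_j)}$ of the basis $\{E_i\}$ are bounded. We may assume that they converge, as do the $v_i$ and the ratios $a_i/m\to\alpha_i$. We may also assume that $a_i$ converges for $i\le p$ and tends to infinity for $i>p$. The limit constants define a metric Lie algebra $\fr n=\fr v\oplus\fr r$, where $\fr v$ corresponds to the indices $i\le p$.

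Let $V$ be the span of $v_1,\dots,v_p$. For $i,j\le p<l$ we have $\gamma_{ijl}\to0$, so $V$ tends to a subalgebra $\fr l$, and $mA|_V$ tends to a metric $g$ on $\fr l$. For $l\le p<j$ we have $c_{ij}^l\to0$. So $\fr r$ is an ideal, with quotient $(\fr l,g)$. For $j>p$ the vector $E_j$ tends to zero in $\so(k)$. Therefore all elements of $\fr r$ are $\ad$-nilpotent, and $\fr r$ is nilpotent.

We have $mQ(KX,X)-\frac12|[X,Z]|^2\to0$ for bounded $X$. By (\ref{V2}), the Ricci tensor of $\fr n$ is block diagonal. Its blocks are
$$g+\tfrac14|[\,\cdot\,,Z]|^2\ \text{ on }\fr v,\qquad \diag(1-\alpha_i/2)\ \text{ on }\fr r .$$
By (\ref{ric}) we have $\Ric(E_d,E_d)\ge0$, so $\alpha_i\le\alpha_d\le2$. Thus $\fr n$ has nonnegative Ricci curvature.

\smallskip\noindent\underline{Step 3.} \emph{Splitting.}

A homogeneous manifold with $\Ric\ge0$ is the Riemannian product of a compact manifold and a Euclidean space \cite{CG}. Apply this to the simply connected group of $\fr n$. This group fibres over a $p$-dimensional manifold with contractible fibre $\exp\fr r$. So the compact factor has dimension at most $p$, and the Euclidean factor has dimension at least $\dim\fr r$. The kernel of the Ricci tensor lies in $\fr r$. Hence $\fr r$ is tangent to the Euclidean factor and $\fr v$ to the compact one.

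It follows that $\alpha_i=2$ for $i>p$, and that the first equation of (\ref{triple}) holds. In particular $\fr l$ is semisimple. Moreover $\fr v$ is a subalgebra, so $c_{ij}^l\to0$ for $i,j\le p<l$. Since $a_l\sim2m$, this means $\gamma_{ijl}=o(\ep)$.

Finally, $R^{-1/2}E_iR^{1/2}=E_i+\frac\ep2[E_i,Z]+O(\ep^2)$, and $\{E_i/\ep\}$ is $A$-orthonormal. So $\ep\tau\to\frac12\Cas_gZ$. Multiplying (\ref{H}) by $\ep$ gives $\Cas_gZ=2Z$ in the limit. This proves (i).

\smallskip
(ii) Let $(\fr l,g_0,Z_0)$ be nondegenerate, and put $\fr q=\fr l^\perp$ and $p=\dim\fr l$. For $\phi\in\mathrm{Hom}(\fr l,\fr q)$ let
$$\delta\phi(X,Y)=[\phi X,Y]+[X,\phi Y]-\phi[X,Y].$$
By Whitehead's lemma, $\ker\delta$ is the tangent space of the $\SO(k)$-orbit of $\fr l$ in the Grassmannian. Choose a complement $\mathcal W$ of $\ker\delta$. Choose also a slice $\mathcal S$ through $(g_0,Z_0)$ that is complementary to the orbit of the normalizer of $\fr l$. For $(g,Z)\in\mathcal S$, $\phi\in\mathcal W$ and a metric $C$ on $\fr q$, put
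\begin{equation}\label{chart}
O=\exp\ep(\phi-\phi^t),\qquad A=O(\ep^2g\oplus C)O^{-1},\qquad R=e^{\ep Z}.
\end{equation}
We work near the point $P_0=(g_0,Z_0,\phi=0,C=2I)$. For small $\ep>0$ the operator $A$ determines the subspace $O\fr l$, and the family (\ref{chart}) is transversal to the $\SO(k)$-orbits. So the critical points of $F$ restricted to this family are exactly its Einstein metrics with $\lambda=m$.

Let $\{E_i\}$ be $g$-orthonormal and $\{Y_\alpha\}$ be $C$-orthonormal. Then $\{OE_i,\ \ep OY_\alpha\}$ is orthonormal for $mA$, and its structure constants are analytic at $\ep=0$. At $\ep=0$ the only ones left are those of $\fr l$, those of the action $\pi_i=\ad E_i|_{\fr q}$, and those of $\delta\phi$. By (\ref{F}) and (\ref{scal}), the function $\Psi_\ep=F/m-km+p\log m$ extends analytically to $\ep=0$. Up to a constant,
$$\Psi_0=\Psi(g,Z)-\tfrac14\|\delta\phi\|^2_{g,C}-\sum_i\|\mathrm{Sym}_C\,\pi_i\|_C^2+\log\det C-\tfrac12\tr C,$$
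where $\mathrm{Sym}_C$ denotes the $C$-symmetric part.

The second term vanishes to second order along $\phi=0$, and the third along $C=2I$. So $P_0$ is a critical point, and the Hessian there is block diagonal. It is nondegenerate on $\mathcal S$ by hypothesis, and negative definite in $\phi$ and in $C$. By the implicit function theorem, for small $\ep$ the function $\Psi_\ep$ has exactly one critical point in a fixed neighbourhood of $P_0$, and this point tends to $P_0$. This defines $g_n$.

Now take any sequence of Einstein metrics converging to the triple. After conjugating by elements of $\SO(k)$ that tend to the identity, we have $V=\exp(\psi-\psi^t)\fr l$ with $\psi\in\mathcal W$ and $\psi\to0$, and the transported pair $(g,Z)$ lies in $\mathcal S$. The bracket condition says that $\delta\psi+O(|\psi|^2)=o(\ep)$. Since $\delta$ is injective on $\mathcal W$, we get $\psi=\ep\phi$ with $\phi\to0$. So the metrics have the form (\ref{chart}) with parameters tending to $P_0$, and they are eventually equal to $g_n$.
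\end{proof}

Limit triples with $Z\ne0$ exist. For $k=5$ an example is $(\su(2),\frac34Q,E_{15}+E_{51})$, where $\su(2)$ is an ideal of $\so(4)$. We show next that there are none for $k=4$.

\section{The limit triples for $k=4$}

Throughout this section $(i,j,c)$ is a cyclic permutation of $(1,2,3)$. In a suitably oriented orthonormal basis of $\su(2)$ we have $[e_i,e_j]=\sum_lM_{cl}e_l$, with $M$ symmetric and positive definite \cite{Mi}. If $M$ has eigenvalues $\mu_c$, then $\Ric$ has eigenvalues $\frac12(\mu_c^2-(\mu_i-\mu_j)^2)$, and $-B=2\,\mathrm{adj}\,M$. Thus, for $\lambda>0$,
\begin{equation}\label{mil}
\Ric_g\ge\lambda g\quad\Longrightarrow\quad M\ge\sqrt{2\lambda}\,I\ \text{ and }\ g\le-B/4\lambda .
\end{equation}
Also, an Einstein metric on $\su(2)$ is bi-invariant.

For a metric on $\so(4)=\su(2)\oplus\su(2)$, the quotient by either ideal is a Riemannian submersion with minimal fibres. By O'Neill's formula \cite[9.36]{Be}, a bound $\Ric\ge\lambda$ passes to both quotient metrics.

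\begin{lemma}\label{noZ}
Let $\fr l\subset\so(4)$ be semisimple and $\Ric_g\ge g$. Then $\Cas_gZ=2Z$ implies $Z=0$.
\end{lemma}

\begin{proof}
The case $\fr l=0$ is trivial. If $\fr l\cong\su(2)$, then only integer spins $s$ occur in $S^2\R^4$. By (\ref{mil}) we have $\Cas_g\ge2s(s+1)$ on spin $s$, and $\Cas_g=0$ on spin $0$. So $2$ is not an eigenvalue.

Let $\fr l=\so(4)$. We may assume that $Z=\diag(z_a)$. With $h_{ab}=Q(g^{-1}e_{ab},e_{ab})$, the equation gives
\begin{equation}\label{graph}
z_a=\sum_bh_{ab}(z_a-z_b),
\end{equation}
and so $\sum z_a=0$. The sums $\sum_bh_{ab}$ are the diagonal entries of $-\sum E_i^2$. The eigenvalues of this matrix are nonzero eigenvalues of the Laplacian of $(\SO(4),g)$, so $\sum_bh_{ab}>1$ by Lichnerowicz's theorem.

By (\ref{mil}) both quotient metrics are at most $Q$. Hence $Q(g^{-1}\omega,\omega)\ge1$ for $\omega=(e_{13}\pm e_{24})/\sqrt2$, and therefore $h_{13}+h_{24}\ge2$. This holds for any numbering of the indices.

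Suppose that $Z\ne0$. If only one $z_a$ is positive, then (\ref{graph}) gives $z_a>z_a$. The same argument excludes a single negative entry. So we may assume $z_1\ge z_2>0>z_3\ge z_4$. Both $z_1-z_3$ and $z_2-z_4$ exceed $(z_1+z_2)/2$. Adding the first two equations of (\ref{graph}), we obtain the contradiction
$$z_1+z_2\ge h_{13}(z_1-z_3)+h_{24}(z_2-z_4)>z_1+z_2 .\qedhere$$
\end{proof}

The following is the classification of \cite{GQ}, in the form that we need. Its diagonal case was first treated by computer in \cite{BCHL}.

\begin{prop}\label{s3}
Up to automorphism and scale, the Einstein metrics on $\su(2)\oplus\su(2)\ni(\xi,\eta)$ are
$$g_{\rm can}=\|\xi\|^2+\|\eta\|^2,\qquad g_{\rm NK}=\|\xi\|^2+\|\eta\|^2+\|\xi-\eta\|^2,$$
$$g_{\rm tw}=\|\xi\|^2+\|\xi-\eta\|^2,$$
where $\|\cdot\|$ is a bi-invariant norm.
\end{prop}

Here $g_{\rm NK}$ is the nearly K\"ahler metric. The metric $g_{\rm tw}$ is the pull-back of $g_{\rm can}$ under the diffeomorphism $(x,y)\mapsto(x,xy^{-1})$ of $S^3\times S^3$.

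\begin{proof}
Choose oriented orthonormal bases $\{e_i\}$, $\{e_i'\}$ of the two ideals with $g(e_i,e'_l)=-t_i\delta_{il}$, where $|t_i|<1$. Put
$$u_i=(1-t_i^2)^{-1},\quad v_i=u_i-1,\quad U=\diag(u_i),\quad\Pi=u_1u_2u_3,\quad\sigma=t_1t_2t_3 .$$
Write the structure matrices of the two bases as $U^{1/2}XU^{1/2}$ and $U^{1/2}YU^{1/2}$. Let $x_c=X_{cc}$, $y_c=Y_{cc}$, $x_c'=X_{ij}$ and $y_c'=Y_{ij}$. The inverse Gram matrix has diagonal blocks $U$ and off-diagonal blocks $\diag(t_iu_i)$. So (\ref{scal}) gives
\begin{multline*}
S/\Pi=\tfrac12(\tr X)^2-\tr X^2+\tfrac12(\tr Y)^2-\tr Y^2\\
-\tfrac12\sum_c\big(v_c(x_c^2+y_c^2)-2\sigma u_cx_cy_c\big)
-\tfrac12\sum_c(v_i+v_j)(x_c'^2+y_c'^2-2t_cx_c'y_c').
\end{multline*}
Also $\det g$ is a constant multiple of $\Pi^{-5}(\det X\det Y)^{-2}$. The parameters $X,Y,t_i$ can be varied freely, and an Einstein metric is critical for $S+\lambda\log\det g$. We scale so that $2\lambda=\Pi$. The quotient metrics have structure matrices $\sqrt\Pi X$ and $\sqrt\Pi Y$, so $X,Y\ge I$ by (\ref{mil}).

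\smallskip\noindent\underline{Step 1.} \emph{$X$ and $Y$ are diagonal.}

Let $X',Y'$ be the off-diagonal parts. Differentiating in the direction $(X',Y')$ gives
$$\langle2X+X^{-1},X'\rangle+\langle2Y+Y^{-1},Y'\rangle\le0 .$$
The function $\frac12|X|^2+\log\det X$ is convex on $\{X\ge I\}$. Comparing its gradients at $X$ and at $X-X'$, we get $\langle X+X^{-1},X'\rangle\ge0$, and likewise for $Y$. Hence $X'=Y'=0$.

Put $q_c=x_c^2+y_c^2-2\sigma x_cy_c$ and $\Sigma=\sum u_cx_cy_c$. Using $S=3\Pi$, we can write the remaining equations as
\begin{gather}
x_c+x_c^{-1}+u_c(x_c-\sigma y_c)=\tr X,\quad y_c+y_c^{-1}+u_c(y_c-\sigma x_c)=\tr Y,\label{xy}\\
t_cu_c(u_cq_c-1)=t_it_j\Sigma,\qquad\text{whence}\qquad v_c(u_cq_c-1)=\sigma\Sigma .\label{tt}
\end{gather}
If $t_c\ne0$, then $u_cq_c\ge u_c(1-\sigma^2)>1$. So either all $t_c$ vanish or $\sigma>0$, and we may assume that all $t_c\ge0$.

Let $z_c=(x_c,y_c)$, and let $(\,,)_\sigma$ be the scalar product on $\R^2$ with $(z_c,z_c)_\sigma=q_c$. Since $x+x^{-1}$ increases on $[1,\infty)$, equation (\ref{xy}) implies
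\begin{equation}\label{mono}
(u_iz_i-u_jz_j,\ z_i-z_j)_\sigma\le0 .
\end{equation}

\smallskip\noindent\underline{Step 2.} \emph{The $u_c$ are equal.}

Suppose that $u_1\ge u_2\ge u_3$ and $u_1>u_3$. By (\ref{mono}) and the Cauchy--Schwarz inequality, $(u_1\sqrt{q_1}-u_3\sqrt{q_3})(\sqrt{q_1}-\sqrt{q_3})\le0$. Hence $u_1^2q_1\ge u_3^2q_3$. By (\ref{tt}), the number $(1-u_c^{-1})u_c^2q_c-u_c$ does not depend on $c$. It follows that $(u_3^{-1}-u_1^{-1})u_1^2q_1\le u_1-u_3$, so $q_1<1$. As $q_1\ge2(1-\sigma)$, we get $\sigma>\frac12$.

Subtracting the two equations in (\ref{xy}) gives $\kappa_c(x_c-y_c)=\tr X-\tr Y$, with $\kappa_c\ge(1+\sigma)u_c$. Now
$$\sum\kappa_c^{-1}\le\tfrac23\sum(1-t_c^2)\le2(1-\sigma^{2/3})<1 .$$
So $\tr X=\tr Y$ and $X=Y$. Put $\zeta_c=(1-\sigma)u_c$ and $\omega_c=\zeta_cx_c=\tr X-x_c-x_c^{-1}$. Then $x_1\le x_2\le x_3$ and $x_1<x_3$. By (\ref{tt}), the positive number $(1-u_c^{-1})(2\omega_c^2-\zeta_c)$ does not depend on $c$. On the other hand,
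$$\omega_1-\omega_3=\frac{x_3-x_1}{x_1x_3}(x_1x_3-1),\qquad\zeta_1-\zeta_3=\frac{x_3-x_1}{x_1x_3}(\omega_1+\omega_3-x_2).$$
If $x_1x_3\ge\frac32$, these give $2\omega_1^2-\zeta_1>2\omega_3^2-\zeta_3$, a contradiction.

So $x_1x_3<\frac32$. By (\ref{xy}) we then have $(1-\sigma)\Sigma=2\sum x_ix_j-3<\frac{15}2$. Divide the second equation of (\ref{tt}) by $v_c$ and sum over $c$. With $s=\sigma^{1/3}>\frac34$, the inequality of the means gives
$$\frac85>2-\frac3{(1-\sigma)\Sigma}=\frac\sigma{1-\sigma}\sum_c(t_c^{-2}-1)\ge\frac{3(s+s^2)}{1+s+s^2}>\frac{63}{37},$$
which is false.

\smallskip\noindent\underline{Step 3.} Now $t_c=s$ and $u_c=u$ for all $c$, and (\ref{mono}) gives $X=xI$, $Y=yI$. Equation (\ref{xy}) becomes
$$(2-u)x^2+\sigma uxy=1=(2-u)y^2+\sigma uxy .$$
So $x=y$ or $u=2$. If $x=y$, then (\ref{tt}) gives $s=0$ or $3u(1-s^3)=2+3s$, that is, $s\in\{0,\frac12\}$. If $u=2$, then $xy=\sqrt2$, and (\ref{tt}) gives $x^2+y^2=3$. The metric is proportional to $x^{-2}\|\xi\|^2+y^{-2}\|\eta\|^2-2s(xy)^{-1}\xi\cdot\eta$, and we obtain the three stated metrics.
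\end{proof}

\begin{prop}\label{list}
For $k=4$ there are six limit triples up to $\OO(4)$. All have $Z=0$ and are nondegenerate.
\end{prop}

\begin{proof}
By Lemma \ref{noZ} we have $Z=0$, so $\Ric_g=g$. Up to $\OO(4)$, the semisimple subalgebras of $\so(4)$ are $0$, an ideal $\su(2)$, the standard $\so(3)$, and $\so(4)$. The first three give one triple each. The last gives three by Proposition \ref{s3}, because $\OO(4)$ induces all automorphisms of $\so(4)$.

The Hessian of $\Psi$ is block diagonal. Its $Z$-block $I-\frac12\Cas_g$ is invertible by Lemma \ref{noZ}. Let $h$ lie in the kernel of the $g$-block. Then $h$ is a left-invariant solution of the linearization of $\Ric_g=g$. By averaging, the Berger--Ebin decomposition can be written as $h=\mathcal L_Xg+h'$, with $X$ and $h'$ left-invariant and $h'$ divergence free. The trace of the linearized equation gives $\tr_gh'=0$. So $h'$ is an infinitesimal Einstein deformation.

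There are no such deformations on the round $S^3$ \cite[Ch.~12]{Be}, on the product $S^3\times S^3$ \cite[Prop.~4.8]{Kr}, or on the nearly K\"ahler $S^3\times S^3$ \cite{MS}. Hence $h=\mathcal L_Xg$ is tangent to the adjoint orbit of $g$.
\end{proof}

\section{The Stiefel manifold $V_4\R^n$}

Let $(J_1,J_2,J_3)=(e_{23},e_{31},e_{12})$ and $J_i'=e_{i4}$. The $\Ad(\SO(3))$-invariant metrics $(A,R)$ are given by
\begin{equation}\label{so3}
AJ_i=aJ_i+cJ_i',\qquad AJ_i'=cJ_i+bJ_i',\qquad R=\diag(r,r,r,\rho).
\end{equation}
The metrics considered in \cite{ASS1} are those with $c=0$.

\begin{theorem}\label{six}
For every $n\ge6$ the Stiefel manifold $V_4\R^n$ admits at least six pairwise non-homothetic invariant Einstein metrics. Three of them are $\Ad(\SO(4))$-invariant, two are the metrics of \cite{ASS1}, and one has the form {\rm(\ref{so3})} with $c\ne0$.
\end{theorem}

\begin{proof}
\underline{Case 1.} Let $R=I$, and let $A$ have the eigenvalues $a_\pm$ on the two ideals of $\so(4)$. By (\ref{F}) the Einstein equations are
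$$\lambda=\frac1{a_\pm}+\frac{ma_\pm}2=m+2-\frac34(a_++a_-).$$
For $a_+=a_-$ we get Jensen's two metrics, from the roots of $(m+3)x^2-2(m+2)x+2$. For $a_+\ne a_-$, the numbers $a_\pm$ are the roots of
$$x^2-\frac{4(m+2)}{2m+3}\,x+\frac2m .$$
These are positive and distinct, since $2m(m+2)^2>(2m+3)^2$ for $m\ge2$. This third metric is $\Ad(\U(2))$-invariant, so it belongs to the family studied in \cite{ASS2}.

\smallskip\noindent\underline{Case 2.} The theorem of \cite{ASS1} on $V_4\R^n$ and its proof give, for all $n\ge6$, two Einstein metrics of the form (\ref{so3}) with $c=0$. One has $\rho>r$ and the other has $\rho<r$.

\smallskip\noindent\underline{Case 3.} Let $c>0$ in (\ref{so3}). We use $a$, $b$ and $\Delta=ab-c^2$ as coordinates. From (\ref{scal}) and (\ref{F}),
\begin{multline*}
\frac F3=\frac{a+b}\Delta-\frac{a(b-a)^2}{2\Delta^2}+\frac{m(m+2)}3(3r+\rho)-\frac m2(ar^2+br\rho)\\
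-\frac{ma(r-\rho)^2}{2\Delta r\rho}+\lambda\Big(\log\Delta-m\log r-\frac m3\log\rho\Big).
\end{multline*}
After differentiating we set $r=1$ and introduce
$$\delta=1-\rho,\quad\omega=\frac{m\delta^2}{2\rho},\quad u=\frac{m\rho\Delta}2,\quad y=\frac{u(b-a)}a,$$
$$T=\frac{(m+2)\Delta}a,\qquad L=\frac{\lambda\Delta}a .$$
The $b$-equation is $a(b-a)=(1-u)\Delta$. Equivalently,
\begin{equation}\label{G}
\mathcal G:=m\rho(1-u)T^2-2(m+2)^2y=0 .
\end{equation}
Given this, the $a$-equation and the $\Delta$-equation become
\begin{equation}\label{uy}
y=\frac{2u(2-\omega-u-u/\rho)}{1-u},\qquad L=2+y-\omega .
\end{equation}
The $\rho$-equation and the $r$-equation are
$$L=\rho T-\frac{3(u+y)}m+\frac{3(1-\rho^2)}{2\rho},\qquad L=T-\frac{2u}{m\rho}-\frac{u+y}m-\frac{1-\rho^2}{2\rho}.$$
For $\rho\ne3$ these two are equivalent to
\begin{gather}
T=\frac{2\rho L+6u/m+3(1-\rho^2)}{\rho(3-\rho)},\label{T}\\
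\mathcal F:=m\delta\Big(\frac{3+\rho^2}{2\rho}+\omega\Big)-\big(2+(m+1)\delta\big)y-\delta u=0 .\notag
\end{gather}

Let $\delta_*>0$ be the value of $\delta$ at which $\omega=\frac14$. Since $m\ge2$, we have $\delta_*<\frac25$. Consider the rectangle $0\le\delta\le\delta_*$, $0\le y\le\frac12$. On it $\rho>\frac35$ and $\omega\le\frac14$.

The first expression in (\ref{uy}) is strictly increasing in $u\in[0,\frac16]$, is at most $4u$, and exceeds $\frac12$ at $u=\frac16$. So (\ref{uy}) and (\ref{T}) define $u\in[y/4,1/6]$, $L$ and $T>0$ as continuous functions on the rectangle. We examine the four sides.
\begin{itemize}
\item For $\delta=0$ we have $\mathcal F=-2y\le0$.
\item For $\delta=\delta_*$ we have $m\delta=\rho/2\delta$, so
$$\mathcal F\ge\frac{3+\rho^2-\rho/2}{4\delta}-1-\frac{2\delta}3\ge\frac{15}8-\frac{19}{15}>0 .$$
\item For $y=0$ we have $\mathcal G>0$.
\item For $y=\frac12$ we have $u\ge\frac18$. The numerator in (\ref{T}) is at most $\frac72+5\rho-3\rho^2\le\frac{67}{12}$, and $\rho(3-\rho)^2\ge\frac{432}{125}$. Hence
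$$\rho(1-u)T^2\le\frac78\Big(\frac{67}{12}\Big)^2\frac{125}{432}<8\le\frac{(m+2)^2}m,$$
and $\mathcal G<0$.
\end{itemize}
By the Poincar\'e--Miranda theorem, $\mathcal F$ and $\mathcal G$ have a common zero. At this zero $y>0$, and hence $u>0$ and $\delta>0$. Define
$$\Delta=\frac{2u}{m\rho},\qquad a=\frac{(m+2)\Delta}T,\qquad b=a\Big(1+\frac yu\Big).$$
By (\ref{G}) we have $ab/\Delta=(1-u)(u+y)/y$. This exceeds $1$, because $u+y<1$. So $c=\sqrt{ab-\Delta}$ is positive, and we obtain an Einstein metric with $c\ne0$ and $\rho<r$.

\smallskip
It remains to distinguish the six metrics, for which we use Lemma \ref{isom}. In Case 1 the matrix $R$ is scalar, and the three metrics differ in the spectrum of $A$. In Cases 2 and 3 the matrix $R$ has a simple eigenvalue $\rho$ and a triple eigenvalue $r$. The ratio $\rho/r$ separates the two metrics of Case 2. The reflection that reverses the $\rho$-eigenline preserves $A$ in Case 2, but not in Case 3.
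\end{proof}

\begin{theorem}\label{main}
There is an $n_0$ such that for all $n\ge n_0$ the Stiefel manifold $V_4\R^n$ admits exactly six $\SO(n)$-invariant Einstein metrics up to isometry and scale. They are the metrics of Theorem \ref{six}.
\end{theorem}

\begin{proof}
By Proposition \ref{list} and Theorem \ref{limit}(ii), the six limit triples give six sequences of Einstein metrics. Suppose that for infinitely many $n$ there is an invariant Einstein metric with $\lambda=m$ that is not $\OO(4)$-conjugate to a member of these sequences. By Theorem \ref{limit}(i), after conjugation by $\OO(4)$ a subsequence converges to one of the six triples. This contradicts the uniqueness in Theorem \ref{limit}(ii). So for large $n$ there are at most six metrics, and Theorem \ref{six} provides six.
\end{proof}

In particular, for large $n$ every invariant Einstein metric on $V_4\R^n$ has an additional $\SO(3)$ symmetry, and the two non-Jensen metrics of \cite{ASS2} on $V_4\R^n$ are homothetic. The table lists the six metrics with their limit triples. In all cases $R\to I$.

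\medskip
{\small
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
metric & $(\fr l,g)$ & behaviour as $n\to\infty$\\
\hline
Jensen & $0$ & $A\to2I$\\
Jensen & $(\so(4),g_{\rm can})$ & $nA\to I$\\
Case 1, $a_+\ne a_-$ & $(\su(2),Q)$ & $(na_+,a_-)\to(1,2)$\\
Case 2, $\rho>r$ & $(\so(3),\frac12Q)$ & $(na,b)\to(1/2,\,2)$\\
Case 2, $\rho<r$ & $(\so(4),g_{\rm NK})$ & $n(a,b)\to(5/9,\,5/3)$\\
Case 3 (new) & $(\so(4),g_{\rm tw})$ & $n(a,b,c)\to(1/2,\,5/2,\,1/2)$\\
\hline
\end{tabular}
\end{center}}

\medskip
The limits in Case 2 agree with the estimates in \cite{ASS1}.

\section{The Stiefel manifold $V_4\R^6$}

\begin{theorem}\label{seven}
The Stiefel manifold $V_4\R^6$ admits at least seven pairwise non-homothetic invariant Einstein metrics.
\end{theorem}

\begin{proof}
Let $J=e_{12}+e_{34}$. Under $\U(2)\times\SO(2)$ the tangent space splits into the inequivalent modules
$$\fr p=\su(2)\oplus\fr w\oplus\R J\oplus\fr m_1\oplus\fr m_2,$$
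of dimensions $3,2,1,4,4$. Here $\fr m_1,\fr m_2$ are the eigenspaces of $J\otimes e_{56}$ on $\R^4\otimes\R^2$, and $\fr w$ interchanges them. Give the metric the eigenvalues $a,b,c,1/r_1,1/r_2$ on these modules. By (\ref{scal}),
\begin{multline*}
S=\frac3a+\frac4b-\frac c{b^2}+16(r_1+r_2)-\frac{3a+c}2(r_1^2+r_2^2)\\
-2br_1r_2-\frac{2(r_1-r_2)^2}{br_1r_2}.
\end{multline*}
Normalize $r_1r_2=1$, and put $y=(r_1+r_2)/2$ and $\sigma=2y^2-1$. For $y>1$ the Einstein equations are equivalent to
\begin{gather}
\lambda=\frac2y+\frac\sigma b-\frac b2,\qquad c=\frac{\lambda b^2}{1+\sigma b^2},\qquad3a=\frac8y-\frac4b-c,\label{def}\\
\mathcal H:=\lambda\,\frac{2+\sigma b^2}{1+\sigma b^2}-b-\frac{4-2\sigma}b=0,\qquad \frac1a+a\sigma=\lambda .\notag
\end{gather}

Let $1\le y\le1.1$ and $1\le b\le2$, so that $1\le\sigma\le1.42$. Define $\lambda,c,a$ by (\ref{def}). They are positive, because $\lambda>0$ and $c<3<8/y-4/b$. We have
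$$\partial_b\mathcal H\le b^{-2}-\tfrac32<0,\qquad \mathcal H|_{b=1}>3.5-3,\qquad \mathcal H|_{b=2}<2.06-2.58 .$$
So $\mathcal H=0$ defines a continuous function $b(y)$.

At $y=1$ we find $b=c=\frac43$, $a=\frac{11}9$ and $\lambda=\frac{25}{12}$. Hence $1/a+a\sigma<\lambda$ there. At $y=1.1$ we have $\mathcal H|_{b=4/3}>0$, so $b>\frac43$ and
$$\lambda<2.22<2\sqrt\sigma\le1/a+a\sigma .$$
Thus the last equation holds for some $y\in(1,1.1)$.

The resulting Einstein metric has $r_1\ne r_2$, so it is not of the form $(A,R)$. By Lemma \ref{isom} it is not homothetic to any metric of Theorem \ref{six}.
\end{proof}

\end{document}
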